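# The critical dimension of long-range voter models with heterozygosity selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral Neuhauser–Pacala model on $\mathbb Z$ with dispersal kernel proportional to $|i|^{-1-\sigma}$, which has effective dimension $2/\sigma$, together with its dual system of parity preserving branching annihilating random walks. Cardy and Täuber predicted a critical dimension between one and two, below which weak branching is negligible and above which it never is. We prove that this threshold exists and determine it exactly. For $\sigma$ above an explicit constant $\sigma_{\rm c}\approx1.64$, weak selection leaves the expected progeny of a single invader bounded, and the model clusters. For $1<\sigma<\sigma_{\rm c}$, the expected progeny diverges at every strength of selection. The constant is strictly larger than the value $3/2$ suggested by one-loop field theory and by simulations. For $\sigma$ close to one we prove moreover that arbitrarily weak selection produces coexistence, although the underlying voter model clusters.

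## 1. Introduction and main results

### 1.1. Long-range voter models with heterozygosity selection

Consider two equally fit types competing for space, each of which has an advantage wherever it is locally rare. Without this advantage one has a voter model, which loses its local diversity whenever the dispersal kernel is recurrent. We ask when a very small advantage changes the behavior on large scales.

For finite range kernels on $\mathbb Z^d$, weak selection gives coexistence if $d\geq3$ [7] and also if $d=2$ [6]. Cardy and Täuber [3] predicted that the dividing line lies at a dimension $d_{\rm c}\approx 4/3$, strictly below the borderline of recurrence. Sturm and Swart [14, Section 2.4] point to this prediction when they ask for which parameters coexistence fails. Following Vernon and Howard [16], we interpolate between dimensions one and two by using heavy-tailed dispersal on $\mathbb Z$. For $1\le\sigma<2$, let $p$ be the probability law
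$$p(i):=c_\sigma|i|^{-1-\sigma}\quad(i\neq0),\qquad p(0):=0.$$
The return probabilities of the associated random walk decay like $t^{-1/\sigma}$, as they would in dimension $2/\sigma$.

**Definition 1** (Long-range Neuhauser–Pacala model). For $0<\alpha\le1$, let $X$ be the spin-flip symmetric Markov process in $\{0,1\}^{\mathbb Z}$ in which $x(i)$ changes from $0$ to $1$ at rate $f_1(f_0+\alpha f_1)$, where $f_\tau:=\sum_jp(j-i)1_{\{x(j)=\tau\}}$.

This is the neutral model of [12] with kernel $p$. The case $\alpha=1$ is the voter model. From now on we speed up time by $1/\alpha$, so that the rate becomes
$$f_1+2\varepsilon f_0f_1,\qquad\text{where }\varepsilon:=\frac{1-\alpha}{2\alpha}.\tag{1.1}$$

### 1.2. The dual parity preserving process

We identify configurations with subsets of $\mathbb Z$ and write $\oplus$ for addition modulo 2. The dual process $Y$ takes values in the finite subsets of $\mathbb Z$. Each $i\in y$ causes the transitions
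$$\begin{aligned}y&\mapsto y\oplus\{i\}\oplus\{i+j\}&&\text{at rate }p(j)&&\text{(jump)},\\ y&\mapsto y\oplus\{i+j\}\oplus\{i+k\}&&\text{at rate }\varepsilon p(j)p(k)&&\text{(branching)}.\end{aligned}$$
We call $j$ and $k$ the *offsets* of the event. With initial states as superscripts, cancellative duality [14, (1.8)] says that $\mathbb P[|X^x_t\cap y|\text{ is odd}]=\mathbb P[|x\cap Y^y_t|\text{ is odd}]$. In particular,
$$\mathbb P[X_t(i)\ne X_t(j)]\le\mathbb P[Y^{\{i,j\}}_t\ne\varnothing]\qquad\text{and}\qquad\mathbb E|X^{\{0\}}_t|=\mathbb E|Y^{\{0\}}_t|.\tag{1.2}$$

**Definition 2** (Coexistence and clustering). The process $X$ exhibits *coexistence* if it has an invariant law giving no mass to the two constant configurations. It *clusters* if $\mathbb P[X_t(i)\neq X_t(j)]\to0$ for all $i,j$ and all initial laws.

**Definition 3** (Extinction and stability). We say that $X$ *dies out* if it a.s. reaches $\varnothing$ from every finite state, and that $Y$ *dies out* if it does so from every state of even cardinality. We call $Y$ *stable* if the one-particle state is positive recurrent modulo translations, and *strongly stable* if $\sup_t\mathbb E|Y^{\{0\}}_t|<\infty$.

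By [14, Lemma 1(a)], $X$ exhibits coexistence if and only if $Y$ does not die out. Strong stability is the counterpart for $Y$ of the strong interface tightness of [15]. By (1.2), it says that the expected progeny of a single invader remains bounded.

### 1.3. Results

For $1<\sigma\le2$, put
$$e(u):=1+|u|^\sigma+|1+u|^\sigma,\qquad w(u):=\frac1{e(u)}+\frac1{e(-u)},\qquad\Psi(\sigma):=2\int_0^\infty\bigl(1-w(u)\bigr)\frac{\log u}{u^2}\,du.$$

**Lemma 1** (The critical index). *The function $\Psi$ is continuous and strictly increasing on $(1,2]$. It has a unique zero $\sigma_{\rm c}$, and $3/2<\sigma_{\rm c}<2$.*

Numerical integration gives $\sigma_{\rm c}\approx1.64$, which corresponds to the dimension $2/\sigma_{\rm c}\approx1.22$. These approximations are not used below.

**Theorem 2** (The critical dimension).

(a) *If $\sigma_{\rm c}<\sigma<2$, then there exists an $\alpha'<1$ such that for all $\alpha\in(\alpha',1)$, the process $Y$ is strongly stable and dies out, while $X$ clusters and dies out. In particular, there is no coexistence.*

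(b) *If $1<\sigma<\sigma_{\rm c}$, then $Y$ is not strongly stable for any $\alpha\in(0,1)$. In fact, $\mathbb E|X^{\{0\}}_t|=\mathbb E|Y^{\{0\}}_t|\to\infty$ as $t\to\infty$.*

Our second theorem shows that coexistence under weak selection extends to effective dimensions strictly below two.

**Theorem 3** (Coexistence below dimension two). *There exist $\sigma_0>1$ and $\alpha_0<1$ such that $X$ exhibits coexistence for all $\sigma\in[1,\sigma_0)$ and $\alpha\in(\alpha_0,1)$.*

## 2. Methods and discussion

### 2.1. Three stable particles

A branching event turns one particle into three, and is undone when two of them meet. One therefore expects weak branching to be negligible precisely when the time until this meeting has finite mean. Let $Z=(Z^1,Z^2,Z^3)$ consist of independent symmetric $\sigma$-stable processes on $\mathbb R$, and let $\zeta$ be the first time that two coordinates are equal.

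**Theorem 4** (Mean collision time). *Let $1<\sigma<2$ and let $x\in\mathbb R^3$ have distinct coordinates. Then $\mathbb E_x[\zeta]<\infty$ if and only if $\sigma>\sigma_{\rm c}$.*

Stable particles jump over each other, so the reflection principle is not available. We derive an integral equation for the law of $Z_\zeta$ and solve it by a Mellin transform. This method goes back to the work of Skorniakov and Ter-Martirosian [13] and Danilov [8] on three quantum particles with point interaction. In our case the Mellin symbol is concave and has one zero that is known for all $\sigma$. The critical index is the value at which this zero is double.

### 2.2. Clouds

We call the process $Y$ started from one particle a *cloud*. However small $\varepsilon$ is, the three particles produced by a branching event may branch again before they meet. So we must study three interacting clouds, for which no monotonicity is available.

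For Theorem 2(a), linearity bounds the time until two of three clouds coincide by a sum over triples of particles. A weight on triples, which contracts at every scale, then closes a bootstrap argument.

Theorem 2(b) has no small parameter. We show that strong stability alone forces a cloud to converge to a $\sigma$-stable process, and that three such clouds avoid each other too easily.

For Theorem 3, we find a time scale on which a cloud resembles a supercritical branching random walk, and use a block construction in the spirit of [2].

### 2.3. Discussion and open problems

The value $4/3$ in [3] comes from a one-loop computation. The same computation for stable motion gives $\sigma=3/2$, and Vernon and Howard [16] reported simulations suggesting that this value might be exact. Their offspring are placed on neighboring sites, but the threshold they estimate is heuristically that of Theorem 4, which exceeds $3/2$. Expansions of noncollision exponents around $\sigma=1$ are given in [10]. The Cardy–Täuber scenario has itself been disputed: it is argued in [1] that, for diffusive motion, branching is relevant in all dimensions between one and two.

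On the rigorous side, the closest results are the coexistence theorems of [6, 7], the superprocess limits of [11] for stable kernels with $\sigma\le d$, and Swart's theorem [15] that strong interface tightness implies clustering for one-dimensional finite range models. Three-particle estimates were used to prove interface tightness for pure voter models in [5].

Our results identify $\sigma_{\rm c}$ as the threshold for strong stability. They do not show that it is also the threshold for coexistence under weak selection.

Q1. Does $X$ exhibit coexistence for all $\sigma<\sigma_{\rm c}$ and $\alpha<1$?

Q2. What happens at $\sigma=\sigma_{\rm c}$?

### 2.4. Outline

Lemma 1 and Theorem 4 are proved in Section 3. Section 4 contains general estimates on clouds. Theorems 2 and 3 are proved in Sections 5 and 6, respectively.

We write $c,C$ for positive constants that may change from line to line. Except in Section 5.2, they do not depend on $\varepsilon$. In Sections 4 and 6 they are uniform in $\sigma\in[1,3/2]$. For a triple $x$, we let $\ell(x)$ and $L(x)$ denote the smallest and the largest distance between two of its coordinates.

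## 3. Three stable particles

### 3.1. The critical index

**Proof of Lemma 1.** Let $0<u\le1$ and $s:=u^\sigma$. Since $2\le(1+u)^\sigma+(1-u)^\sigma\le2+\sigma u^2$ and $(1-u^2)^\sigma\ge1-\sigma u^2$, the quantity $n:=(e(u)-1)(e(-u)-1)-1$ satisfies $s^2+2s-\sigma u^2\le n\le5s$. Moreover, $e(u)+e(-u)\le4+2s+\sigma u^2$. As $1-w=n/(n+e(u)+e(-u))$, we get
$$5s\ge1-w(u)\ge\frac{s^2+2s-\sigma u^2}{(2+s)^2}\ge\frac s2-\frac{s^2}4-\frac{\sigma u^2}4.\tag{3.1}$$
The middle fraction is positive, and for $u>1$ we have $e(\pm u)>2$. Thus $0<1-w<1$ on $(0,\infty)$, and $\Psi$ is finite and continuous.

Substituting $u\mapsto1/u$ and using $w(1/u)=u^\sigma w(u)$, we find that
$$\Psi(\sigma)=\lim_{R\to\infty}\int_{-R}^R\Bigl(\frac{2|u|^\sigma\log|u|}{e(u)}-\log|u|\Bigr)du.$$
The function $e$ is invariant under $u\mapsto-1-u$. Apply this reflection to one of the two copies of $|u|^\sigma\log|u|/e(u)$. That function equals $\frac12\log|u|+o(1)$ at $\pm\infty$, so the boundary terms cancel, and
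$$\Psi(\sigma)=\lim_{R\to\infty}\int_{-R}^R\bigl(\partial_\sigma\log e(u)-\log|u|\bigr)du.$$
For a.e. $u$, the map $\sigma\mapsto\log e(u)$ is strictly convex. Hence $\Psi$ is strictly increasing.

By (3.1), $\frac12\Psi(3/2)\le1-(2-\frac1{16}-\frac38)<0$. For $\sigma=2$ we have $1-w=u^4/(1+u^2+u^4)$, so
$$\tfrac12\Psi(2)=\int_1^\infty\frac{(u^2-1)\log u}{1+u^2+u^4}\,du>0.\qquad\square$$

For the rest of this section, $1<\sigma<2$. Put
$$\Phi(a):=\int_0^\infty(1+2u^{-a})\,w(u)\,du\qquad(0<a<1).$$

**Lemma 5** (The Mellin symbol). *The function $\Phi$ extends holomorphically to $0<\operatorname{Re}a<1+\sigma$, apart from a simple pole at $1$. On $(1,1+\sigma)$ it is strictly concave, with $\Phi(1+)=-\infty$, $\Phi(2)=0$ and $\Phi'(2)=\Psi(\sigma)$.*

**Proof.** By (3.1), the extension is $\int w+\frac2{1-a}+2\int u^{-a}(w-1_{\{u<1\}})\,du$. For $a>1$ this equals
$$\int_0^\infty w\,du-2\int_0^\infty u^{-a}(1-w)\,du.$$
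Since $1-w>0$, only $\Phi(2)=0$ remains to be proved. Substituting $u\mapsto1/u$ in the second integral gives
$$\Phi(2)=\int_0^\infty\bigl((1+2u^\sigma)w-2\bigr)du=\lim_{R\to\infty}\int_{-R}^R\frac{|u|^\sigma-|1+u|^\sigma}{e(u)}\,du.$$
The last integrand is odd about $-1/2$ and vanishes at infinity, so the limit is zero. $\square$

### 3.2. The gap at the first collision

We normalize by $\mathbb E_0[e^{{\rm i}kZ^1_t}]=e^{-t|k|^\sigma}$; nothing below depends on this choice of speed. We use the following standard facts. The time $\zeta$ is a.s. finite because $\sigma>1$. No two coordinates jump simultaneously, and $\zeta$ is not a jump time. By quasi-left-continuity, $\ell(Z)$ is bounded away from zero on compact subsets of $[0,\zeta)$.

Jumps larger than $r$ occur at rate $Cr^{-\sigma}$, and the remainder is a martingale with variance rate $Cr^{2-\sigma}$. Hence, for each stopping time $u$,
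$$\mathbb P\Bigl[\sup_{t\le u}|Z_t-Z_0|\ge r\Bigr]\le C\,\mathbb E[u]\,r^{-\sigma}.\tag{3.2}$$

We also need a minorization. Call $B$ a *box* if it is a product of three bounded open intervals with disjoint closures, and let $\mu_B$ be the uniform law on $B$. If $\ell(x)$ is bounded away from zero and $L(x)$ is bounded, then there are $t_0,c>0$ such that, modulo translations,
$$\mathbb P_x[\zeta>t_0,\ Z_{t_0}\in\cdot\,]\ge c\mu_B.\tag{3.3}$$
Indeed, translate $B$ well to the right of $x$. Require each coordinate to make exactly one jump larger than one before $t_0$, and otherwise to move very little. On this event the endpoint has a density bounded below on $B$, and paths ending in $B$ do not collide.

Let $G:=L(Z_\zeta)$ and $c(b):=\int_0^\infty(1-\cos u)u^{-1-b}du$. The latter is holomorphic for $0<\operatorname{Re}b<2$ and positive for real $b$. We always relate $a$ and $b$ by $b=a+\sigma-2$.

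**Lemma 6** (Moments of the gap). *There exist a $\delta>0$ and functions $H_x$, holomorphic on $2-\sigma<\operatorname{Re}a<2+\delta$ apart from at most a simple pole at $1$, such that*
$$H_x(a)=c(b)\,\Phi(a)\,\mathbb E_x[G^b]\qquad(2-\sigma<a<1).\tag{3.4}$$
*For each $a\in(1,2]$, the map $x\mapsto H_x(a)$ is continuous and not identically zero.*

**Proof.** For $q\ge0$, define
$$h_q(x):=\int_{\mathbb R}\frac{1-\cos(kx_1+(q-k)x_2-qx_3)}{|k|^\sigma+|q-k|^\sigma+q^\sigma}\,dk,$$
and let $v_q(x)$ be the sum of $h_q$ over the three cyclic permutations of $x$. For $q>0$, these functions are continuous and bounded by $Cq^{1-\sigma}$.

Let $\rho$ be a smooth even probability density with compact support, and insert the factor $\hat\rho(k/n)$ in the integral. The generator of $Z$ maps the resulting function to
$$2\pi n\,\rho\bigl(n(x_1-x_2)\bigr)\cos\bigl(q(x_2-x_3)\bigr).$$
Letting $n\to\infty$, we see that for $q>0$, the process $h_q(Z)$ is a martingale until $|Z^1-Z^2|$ drops below any given positive level. By continuity, it is a martingale until $Z^1$ and $Z^2$ meet. Hence $v_q(x)=\mathbb E_x[v_q(Z_\zeta)]$.

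Direct substitution gives
$$v_q(Z_\zeta)=q^{1-\sigma}(1-\cos qG)\int_0^\infty w\,du+2\int_0^\infty(1-\cos kG)\,k^{-\sigma}w(q/k)\,dk.$$
Multiply by $q^{-a}$ and integrate. By Tonelli's theorem, (3.4) holds with $H_x(a):=\int_0^\infty q^{-a}v_q(x)\,dq$.

To continue $H_x$, shift $k$ by $q/2$. With $d:=x_1-x_2$, $d':=\frac12(x_1+x_2)-x_3$ and $E:=|k+\frac q2|^\sigma+|k-\frac q2|^\sigma+q^\sigma$, we have
$$h_q(x)=\int\frac{1-\cos kd}{E}\,dk+(1-\cos qd')\int\frac{\cos kd}{E}\,dk.$$
Fix $0<\delta<(\sigma-1)\wedge(2-\sigma)$. The second term is $O(d'^2q^{3-\sigma})$. Since $0\le E-2|k|^\sigma\le Cq^\sigma$, we also have $|E^{-1}-(2|k|^\sigma)^{-1}|\le C|k|^{-\sigma}(q/|k|)^{1+\delta}$. Therefore
$$|v_q(x)-v_0(x)|\le C(1+L(x)^2)\,q^{1+\delta}\qquad(q\le1).$$
The required extension is thus $v_0/(1-a)+\int_0^\infty q^{-a}(v_q-v_01_{\{q<1\}})\,dq$. For $a\in(1,2]$ it equals $\int_0^\infty q^{-a}(v_q-v_0)\,dq$, which is continuous in $x$.

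Finally, set $x_3=0$. Let $\phi(x_1,x_2)$ be a nonzero even Schwartz function whose Fourier transform is nonnegative and supported away from the lines $k_1=0$, $k_2=0$ and $k_1+k_2=0$. Then $\int\phi v_0=0$ and $\int\phi v_q\le0$, with strict inequality for an open set of $q$. Hence $\int\phi(x)H_x(a)\,dx_1dx_2<0$. $\square$

**Proof of Theorem 4.** Let $b_0:=\sup\{b:\mathbb E_x[G^b]<\infty\}$. By analytic continuation, (3.4) holds for $0<b<b_0\wedge\sigma$ with $a\ne1$. Landau's theorem [17, Chapter II, Theorem 5b] says that the Laplace transform of a positive measure is singular at its abscissa of convergence. So $\mathbb E_x[G^b]$ has no holomorphic extension to $b_0$, if $b_0$ is finite.

*Assume that $\sigma>\sigma_{\rm c}$.* Then $\Phi'(2)>0$, so $\Phi<0$ on $(1,2)$, while $\Phi>0$ on $(0,1)$. Thus $H_x(a)/(c(b)\Phi(a))$ is holomorphic near each point of $(2-\sigma,2)$, including $a=1$, and has at most a simple pole at $a=2$. It follows that $b_0\ge\sigma$ and
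$$\mathbb E_x[G^b]=O\bigl((\sigma-b)^{-1}\bigr)\qquad\text{as }b\uparrow\sigma.\tag{3.5}$$
In particular, $\liminf_{r\to\infty}r^\sigma\mathbb P_x[G>r]<\infty$. On the other hand, decomposing at the first time $u_r$ that $Z^3$ jumps by more than $2r$ gives
$$r^\sigma\mathbb P_x[G>r]\ge c\,\mathbb E_x\int_0^{\zeta\wedge u_r}\inf_{|z|>2r}\mathbb P_{Z_t+(0,0,z)}[G>r]\,dt.$$
The integrand tends to one as $r\to\infty$, since $Z^1$ and $Z^2$ meet in finite time. Fatou's lemma yields $\mathbb E_x[\zeta]<\infty$.

*Assume that $\sigma\le\sigma_{\rm c}$.* Let $a_*$ be the smallest zero of $\Phi$ in $(1,2]$. By Lemma 5, $a_*<2$ if $\sigma<\sigma_{\rm c}$, and $a_*=2$ is a double zero if $\sigma=\sigma_{\rm c}$. Choose a box $B$ on which $H_x(a_*)\ne0$. If $\mathbb E_x[\zeta]<\infty$, then (3.2) implies (3.5), and (3.4) forces $H_x(a_*)=0$. So $\mathbb E_x[\zeta]=\infty$ on $B$, and by (3.3) for all $x$ with distinct coordinates. $\square$

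If $\sigma<\sigma_{\rm c}$, then (3.4) shows in the same way that $b_0\le a_*+\sigma-2<\sigma$ on $B$. Thus
$$\text{there is a }b<\sigma\text{ such that }\mathbb E_x[G^b]=\infty\text{ for all }x\in B.\tag{3.6}$$

### 3.3. Two consequences

Put $\kappa:=(\sigma-1)/2$ and define the *weight*
$$W_N(x):=(\ell(x)\vee N)^\kappa\,(L(x)\vee N)^{\sigma-\kappa}.$$
Let $\zeta_{12}$ be the first time that $Z^1$ and $Z^2$ meet.

**Lemma 7** (Decay of the weight). *Let $\sigma>\sigma_{\rm c}$. Then for each $x$, as $t\to\infty$,*
$$\mathbb E_x[W_1(Z_t);\zeta>t]\to0\qquad\text{and}\qquad\mathbb E_x[(|Z^1_t-Z^2_t|\vee1)^\kappa;\zeta_{12}>t]\to0.$$

**Proof.** As $q\downarrow0$, the function $h_q$ tends to $C|x_1-x_2|^{2\kappa}$. By the martingale property and Fatou's lemma, $\mathbb E_x[|Z^1_t-Z^2_t|^{2\kappa};\zeta_{12}>t]$ is bounded in $t$. The second claim now follows from the Cauchy–Schwarz inequality.

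For the first, let $N:=t^{1/\sigma}\ge1\vee2L(x)$. For $0\le j\le k$, put
$$P_{jk}:=\mathbb P_x\bigl[\zeta>t,\ \ell(Z_t)\vee N\ge2^jN,\ L(Z_t)\vee N\ge2^kN\bigr].$$
Our expectation is at most $C\sum_{j\le k}2^{j\kappa+k(\sigma-\kappa)}\,tP_{jk}$. By Theorem 4, $tP_{jk}\le t\,\mathbb P_x[\zeta>t]\to0$. By dominated convergence, it suffices to show that $tP_{jk}\le C2^{-(j+k)\sigma}$, with $C$ depending on $x$.

For $j=0$, this follows from $\mathbb E_x[\zeta]<\infty$ and (3.2) with $u=\zeta$. For $j\ge1$, set $\rho:=2^jN$ and $r:=2^kN$, and let $u$ be the first time that $L(Z)>\rho/2$. By (3.2),
$$\mathbb P_x[u<\zeta]\le C\rho^{-\sigma},\qquad\mathbb P_x[u<\zeta,\ L(Z_u)>r/2]\le Cr^{-\sigma}.$$
At most one coordinate jumps at time $u$, so $\ell(Z_u)\le\rho/2$. Between the times $u$ and $t$, some coordinate must therefore move by $\rho/4$, and even by $r/4$ if $L(Z_u)\le r/2$. By the strong Markov property and (3.2), $P_{jk}\le Ct\rho^{-\sigma}r^{-\sigma}$, as required. $\square$

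Let $\mathcal K:=\{x\in\mathbb R^3:\ell(x)>1/2,\ L(x)<4\}$.

**Lemma 8** (Escape to a larger scale). *Let $\sigma<\sigma_{\rm c}$. Then there is an $M>1$ such that $\mathbb P_x[Z\text{ enters }M\mathcal K\text{ before }\zeta]\ge3M^{-\sigma}$ for all $x\in\overline{\mathcal K}$.*

**Proof.** Take $B$ and $b$ from (3.6), start $Z$ in $\mu_B$, and put
$$O(M):=\mathbb E\int_0^\zeta1_{\{M\le L(Z_t)<2M\}}\,dt.$$
By scaling, from any state with $L<2M$, a collision occurs within time $M^\sigma$ with probability at least $c$. So from any initial state, the mean time spent in $\{L<2M\}$ before $\zeta$ is at most $CM^\sigma$.

The generator maps $(1+\sum_{i<j}(x_i-x_j)^2)^{b/2}$ to a function bounded by $C(1+L)^{b-\sigma}$. By Dynkin's formula and (3.6), $\sum_{k\ge0}2^{k(b-\sigma)}O(2^k)=\infty$. Thus $O(2^k)$ is unbounded.

While $M\le L<2M$, the middle particle jumps to a point at distance between $M$ and $2M$ to the right of the rightmost one, at a rate comparable to $M^{-\sigma}$. Such a jump leads into $M\mathcal K$. The number of these jumps before $\zeta$ has mean at least $cM^{-\sigma}O(M)$. Given that there is one, its mean is at most $C$, by the first paragraph. So $M\mathcal K$ is entered with probability at least $cM^{-\sigma}O(M)$. By (3.3), the same holds, with a smaller $c$, from every $x\in\overline{\mathcal K}$. Now choose $M$ with $O(M)$ large. $\square$

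## 4. Clouds and excursions

We construct $Y$ from independent Poisson clocks attached to the sites. A *cloud* is the process started from a single particle, at a deterministic time or a stopping time, using these clocks. It always has an odd number of particles. By linearity, $Y$ is from any time on the sum modulo 2 of the clouds started from its particles at that time.

Two clouds *overlap* when they share a site. They have *coalesced* when they are equal, and then they remain equal. Clouds use disjoint clocks until their first overlap, so up to and including that time they can be coupled to independent clouds. The *spread* of a cloud on a time interval is the largest distance from its starting site reached by one of its particles.

While a cloud is a singleton, it jumps at rate one and starts an *excursion* at rate $\varepsilon$. Up to translation, an excursion is a copy of the process $\tilde Y$ started in $\{0\}\oplus\{J\}\oplus\{K\}$, with $J,K$ independent of law $p$, and run until
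$$S:=\inf\{t\ge0:|\tilde Y_t|=1\}.$$
Let $R(T)$ be the largest $|i|$ with $i\in\tilde Y_t$ for some $t\le S\wedge T$, and put
$$m(T):=\mathbb E[S\wedge T],\qquad\beta(T):=\varepsilon(1+m(T)),\qquad A(T):=\sup_{r>0}r^\sigma\,\mathbb P[R(T)>r].$$
For $T<\infty$ we have $A(T)<\infty$. Indeed, $Y$ is dominated by a branching random walk without annihilation, in which the number of events up to time $T$ has all moments and is independent of the offsets.

Let $Y^\circ$ be the cloud obtained by omitting the jumps made as a singleton, and let $\lambda(t)$ be the time it spends as a singleton up to $t$. By translation invariance,
$$Y_t=Y^\circ_t+\xi_{\lambda(t)},\tag{4.1}$$
where $\xi$ is a rate one random walk with kernel $p$, independent of $Y^\circ$.

**Lemma 9** (Spread). *Let $u\le T<\infty$ be a stopping time. The spread of a cloud on $[0,u]$ exceeds $r$ with probability at most $C(1+\varepsilon A(T))\,\mathbb E[u]\,r^{-\sigma}$. For $Y^\circ$, the factor $1+\varepsilon A(T)$ may be replaced by $\varepsilon A(T)$.*

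**Proof.** A *step* is a jump of the singleton or an excursion. For a jump, let $\Delta$ be its offset and $\rho:=|\Delta|$. For an excursion, let $\rho:=R(T)$, and let $\Delta$ be the final displacement if $S\le T$ and zero otherwise. Given the past before the start of a step, $(\Delta,\rho)$ has a fixed law, which is symmetric in $\Delta$. It satisfies $|\Delta|\le\rho$ and $(1+\varepsilon)\mathbb P[\rho>r]\le(C+\varepsilon A(T))r^{-\sigma}$.

The mean number of steps started in $[0,u]$ is at most $(1+\varepsilon)\mathbb E[u]$, and only the last of them can have $S>T$. If the spread exceeds $r$, then either one of these steps has $\rho>r/2$, or the martingale $\sum\Delta1_{\{\rho\le r/2\}}$ exceeds $r/2$ in absolute value. By Doob's inequality, the probability is at most
$$(1+\varepsilon)\,\mathbb E[u]\,\bigl(\mathbb P[\rho>r/2]+4r^{-2}\mathbb E[\rho^2;\rho\le r/2]\bigr),$$
which gives the claim. For $Y^\circ$, omit the jumps. $\square$

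**Lemma 10** (Weak branching). *There is an $\eta\in(0,1/100]$ such that $\beta:=\beta(T)\le\eta$ implies $\varepsilon A(T)\le C\beta$ and, for $n\ge0$,*
$$\mathbb E\int_0^{S\wedge T}1_{\{|\tilde Y_t|>3^n\}}\,dt\le(3\beta)^nm(T).\tag{4.2}$$
*Moreover, a cloud then satisfies*
$$\mathbb P[|Y_t|>3^n]\le\beta(3\beta)^n\qquad\text{and}\qquad\mathbb E[|Y_t|^2]\le2\qquad(t\le T).\tag{4.3}$$

**Proof.** The process $\tilde Y$ is the sum of three clouds. Lemma 9 with $u=S\wedge T$ gives $A(T)\le C+C(1+\varepsilon A(T))m(T)$. Hence $\varepsilon A(T)\le C\beta+C\beta\,\varepsilon A(T)$, and the first claim follows since $A(T)<\infty$.

Let $g_n$ be the left-hand side of (4.2). If $|\tilde Y_t|>3^{n+1}$, then one of the three clouds is in an excursion and has more than $3^n$ particles. On average, these clouds start at most $3\varepsilon m(T)$ excursions before $S\wedge T$. Thus $g_{n+1}\le3\beta g_n$, while $g_0=m(T)$.

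Finally, decomposing according to the start of the current excursion gives $\mathbb P[|Y_t|>3^n]\le\varepsilon g_n$. Summing over $n$ gives the moment bound. $\square$

**Lemma 11** (Clouds resemble stable particles). *Fix $s>0$. Suppose that $N\to\infty$, $\beta(sN^\sigma)\to0$, and $\sigma$ converges in $[1,2)$. Scale space by $N$ and time by $N^\sigma$. Then finitely many independent clouds, each centered at its starting site, converge jointly on $[0,s]$ to independent symmetric stable processes. More precisely, their diameters tend to zero uniformly in probability, and their positions converge in law in the Skorokhod topology. At any fixed time they are singletons with probability tending to one.*

**Proof.** By Lemmas 9 and 10, the spread of $Y^\circ$ is $o(N)$ and $sN^\sigma-\lambda(sN^\sigma)=o(N^\sigma)$, in probability. Now use (4.1), the invariance principle for $\xi$, and (4.3). The convergence is joint because independent limit processes have no common jumps. $\square$

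## 5. The threshold for strong stability

### 5.1. Above the critical index

Let $\sigma>\sigma_{\rm c}$. Start three clouds from the coordinates of $x\in\mathbb Z^3$. Let $U_t$ be their union and $\tau$ the first time that two of them have coalesced. For a finite set $U$, let $\Sigma_N(U)$ be the sum of $W_N$ over its three-point subsets.

**Proposition 12** (Contraction). *The following holds for all sufficiently large $N$. Let $x\in\mathbb Z^3$ and $\rho:=\ell(x)\vee N$, and assume that $\beta(N\rho^\sigma)\le N^{-3}$. Then there is a stopping time $u\le N\rho^\sigma$ such that*
$$\mathbb E_x[\Sigma_N(U_u);\tau>u]\le\tfrac12W_N(x).$$

**Proof.** Suppose that this fails along a sequence $N\to\infty$, with $x$ and $\varepsilon$ depending on $N$. We may assume that $x_1=0$ and $|x_2|=\ell(x)$, that $x/\rho\to z\in\mathbb R^2\times[-\infty,\infty]$, and that $\rho/N$ converges in $[1,\infty]$.

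Let $Z$ start in $z$. If $z_3$ is finite, put $V:=W_1(Z_s)$. If $z_3$ is infinite, we disregard the third coordinate, read $\zeta$ as $\zeta_{12}$, and put $V:=(|Z^1_s-Z^2_s|\vee1)^\kappa$. By Lemma 7, we can fix $s>0$ such that
$$\mathbb E_z[V;\zeta>s]<\tfrac14\qquad\text{and}\qquad\mathbb P_z[\zeta=s]=0.\tag{5.1}$$
Set $t:=s\rho^\sigma$ and $V_v:=\Sigma_N(U_v)/W_N(x)$. Constants in this proof may depend on $s$.

*Step 1: two large displacements are unlikely.* Let $R$ be the largest spread of the three clouds on $[0,t]$. Let $R'$ be the least number such that, for some site $y$, all $U_v$ with $v\le t$ lie within distance $R'$ of $\{x_1,x_2,x_3,y\}$. We claim that for $r\geq1$,
$$\mathbb P[R>r\rho]\le Cr^{-\sigma},\qquad\mathbb P[R'>13r\rho]\le Cr^{-3\sigma/2}.\tag{5.2}$$
The first bound is Lemma 9. For the second we use a dyadic argument of the kind introduced by Chentsov [4].

Call a dyadic subinterval $[v,v']$ of $[0,t]$ of generation $k\ge1$ *bad* if one of the clouds started from $U_v$ at time $v$ spreads more than $2^{-k/8}r\rho$ on it. Given the past, this has probability at most $C|U_v|r^{-\sigma}2^{-3k/4}$. By (4.3) and the Cauchy–Schwarz inequality, two sibling intervals are both bad with probability at most $Cr^{-3\sigma/2}2^{-9k/8}$. Summing over all pairs of siblings gives $Cr^{-3\sigma/2}$. Also, with probability at most $Cr^{-2\sigma}$, a particle of $U$ branches before time $t$ with both offsets larger than $r\rho$ in absolute value.

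Outside these events, choose nested dyadic intervals $I_1\supset I_2\supset\cdots$ whose siblings are not bad. For large $k$, at most one event at a site of $U$ occurs during $I_k$. Trace the ancestry of a point of $U_v$ through $I_k$ and the $k$ siblings, which together partition $[0,t]$. Outside $I_k$, it moves at most $\sum_{n\geq1}2^{-n/8}r\rho\le12r\rho$. The event in $I_k$ has at most one offset larger than $r\rho$, and we take its target as $y$. This proves (5.2).

*Step 2: uniform integrability.* A triple $x'\subset U_v$ satisfies
$$L(x')\le L(x)+2R,\qquad\ell(x')\le(\ell(x)+2R)\wedge(L(x)+2R').$$
Use the first bound on $\ell(x')$ if $R\le L(x)\vee N$, and the second otherwise. Since $\kappa\le\sigma-\kappa$ and $\rho\le L(x)\vee N$, both cases give
$$V_v\le C|U_v|^3(1+R'/\rho)^\kappa(1+R/\rho)^{\sigma-\kappa}\qquad(v\le t).$$
Let $u\le t$ be a stopping time whose values lie in a deterministic set of cardinality not depending on $N$. By (4.3), $\mathbb E[|U_u|^k]\le3^k+o(1)$ for each $k$. Since $\frac{2\kappa}{3\sigma}+\frac{\sigma-\kappa}\sigma<1$, Hölder's inequality and (5.2) give a $b>1$ such that
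$$\limsup_{N\to\infty}\mathbb E[V_u^b]\le C,\tag{5.3}$$
where $C$ does not depend on the cardinality of that set.

*Step 3: the case where $\rho/N$ stays bounded.* Take $u=t$. Since $\varepsilon t\to0$, with probability tending to one there is no branching, and the clouds are coalescing random walks.

Two such walks at distance $o(\rho)$ meet within time $o(\rho^\sigma)$ with high probability. Indeed, the Laplace transform of their meeting time from distance $i$ is $g_\theta(i)/g_\theta(0)$, where $g_\theta$ is the resolvent kernel of their difference. Fourier inversion gives $g_\theta(0)-g_\theta(i)\le C|i|^{\sigma-1}$ and $g_\theta(0)\ge c\theta^{1/\sigma-1}$ for $\theta\le1$.

Hence a collision of the limit process before time $s$ entails $\tau\le t$ with high probability. By Lemma 11, (5.3) and (5.1), $\limsup\mathbb E[V_t;\tau>t]\le\mathbb E_z[V;\zeta>s]<\frac14$, a contradiction.

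*Step 4: the case where $\rho/N\to\infty$.* Now $\ell(z)=1$. Fix $\delta>0$ and $n\ge1$. Let $u$ be the first multiple of $t/n$ at which two of the clouds are within distance $\delta\rho$, or $t$ if that is earlier. Let $u'$ be the corresponding time for $Z$.

By Lemma 11, apart from an event of limiting probability at most $\mathbb P_z[\zeta\le u']$, the clouds do not overlap before $u$, are singletons at time $u$, and converge after rescaling to $Z_{u'}$. If in this case $u<t$, then $V_u\le\delta^\kappa(1+2R/\rho)^{\sigma-\kappa}$ for large $N$. By (5.2) and (5.3),
$$\limsup_{N\to\infty}\mathbb E[V_u;\tau>u]\le\mathbb E_z[V;\zeta>s]+C\delta^\kappa+C\,\mathbb P_z[\zeta\le u']^{1-1/b}.$$
Since $\ell(Z)<\delta$ throughout an interval of time preceding $\zeta$, the last term vanishes as $n\to\infty$. Choosing first $\delta$ small and then $n$ large gives a contradiction. $\square$

**Proof of Theorem 2(a).** Fix $N$ as in Proposition 12, with $N^{-3}\le\eta$. For $T<\infty$, put $f_T(x):=\mathbb E_x[\tau\wedge T]$ and $K_T:=\sup_xf_T(x)/W_N(x)<\infty$.

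Let $u$ be a stopping time. After time $u$, each of our three clouds is the sum of an odd number of the clouds started from $U_u$. If the latter take at most two distinct values, then every such sum equals one of these values, so two of our three clouds coincide. By the strong Markov property,
$$f_T(x)\le\mathbb E_x[u]+\mathbb E_x\Bigl[\sum_{x'\subset U_u,\ |x'|=3}f_T(x');\ \tau>u\Bigr].\tag{5.4}$$

Assume that $\beta(T)\le N^{-3}$, and let $\rho:=\ell(x)\vee N$. If $N\rho^\sigma>T$, then $f_T(x)\le T\le NW_N(x)$. Otherwise, (5.4) and Proposition 12 give $f_T(x)\le(N+K_T/2)W_N(x)$. Hence
$$f_T\le2NW_N.\tag{5.5}$$
Since $J$ and $K$ are independent and both exponents in $W_N$ are less than $\sigma$, the constant $C_0:=2N\,\mathbb E[W_N(0,J,K)]$ is finite.

Apply this to the three clouds that make up $\tilde Y$. From time $\tau$ on, $\tilde Y$ equals one of them. So $S$ is at most $\tau$ or the end of an excursion started by one of these clouds before $\tau$. Thus $m(T)\le C_0(1+3\varepsilon m(T))\le2C_0$.

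We have shown that $\beta(T)\le N^{-3}$ implies $\beta(T)\le\varepsilon(1+2C_0)$. Choose $\varepsilon<N^{-3}/(1+2C_0)$. Since $\beta$ is continuous and $\beta(0)=\varepsilon$, it follows that $\beta(T)<N^{-3}$ for all $T$. By (4.3), $Y$ is strongly stable.

Next, fix $i$ and take $x=(0,i,k)$ and $t=\delta k^\sigma$, with $k$ large. By Lemma 9, the third cloud overlaps one of the others before time $t$ with probability at most $C\delta$. By (5.5) with $T\to\infty$, we have $\mathbb P_x[\tau>t]\le C_ik^{-\kappa}/\delta$. Letting $k\to\infty$ and then $\delta\to0$, we see that the clouds from $0$ and $i$ coalesce a.s. By linearity $Y$ dies out, and by (1.2) $X$ clusters.

Finally, by linearity and (1.2), $\mathbb E|X^x_t|\le2|x|$. From a state with at most $n$ ones, $X$ dies within unit time with probability at least some $c_n>0$. So a.s. either $X$ dies or $|X_t|\to\infty$, and Fatou's lemma excludes the latter. $\square$

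### 5.2. Below the critical index

**Proof of Theorem 2(b).** Fix $1<\sigma<\sigma_{\rm c}$ and $\varepsilon>0$, and suppose that $\liminf_{t\to\infty}\mathbb E|Y^{\{0\}}_t|<\infty$.

We use Theorem 12 of [14]. It concerns translation invariant, parity preserving cancellative systems with summable rates. It assumes that for each $n,L,t$, the probability of having $n$ particles at time $t$ is bounded away from zero over all initial states with $n+2$ particles, two of which are within distance $L$. Its conclusion is that if the system is not stable, then $\mathbb P[0<|Y_t|<n]\to0$ for every $n$.

The assumption holds here, since one particle may jump onto the other while nothing else happens. So $Y$ is stable, that is, $\mathbb E[S]<\infty$. By the renewal theorem and Fatou's lemma,
$$\mathbb E\int_0^S|\tilde Y_t|\,dt<\infty.\tag{5.6}$$

Let $u_k$ be the time of the $k$th event of $\tilde Y$, or $S$ if that is earlier. On $[0,u_k]$ we have $|\tilde Y|\le n_k:=2k+3$. Put
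$$v_n:=\inf\{t\ge u_k:|\tilde Y_t|\le2^n\}\qquad(n\ge0).$$
The *stages* $[v_n,v_{n-1})$ with $n\ge1$ partition $[u_k,S)$. During stage $n$, we have $|\tilde Y|>2^{n-1}$, and $\tilde Y$ is the sum of at most $2^n\wedge n_k$ clouds started at time $v_n$. In particular,
$$\sum_{n\ge1}2^{nb}\,\mathbb E[v_{n-1}-v_n]\le2^b\gamma_k(b),\qquad\text{where }\gamma_k(b):=\mathbb E\int_{u_k}^S|\tilde Y_t|^b\,dt.\tag{5.7}$$

*Step 1: a higher moment.* Put $F(r):=\mathbb E\int_0^S|\tilde Y_t|1_{\{|\tilde Y_t|>r\}}\,dt$. If $|\tilde Y_t|>r\ge2n_k$, then $t$ lies in some stage. The clouds of that stage that have more than $r/(2n_k)$ particles then have total size at least $|\tilde Y_t|/2$. Each of them is in an excursion that began during the stage. By (5.7),
$$F(r)\le4\varepsilon\gamma_k(1)\,F\bigl(r/(2n_k)\bigr).$$
By (5.6), we can choose $k$ such that $4\varepsilon\gamma_k(1)\le\frac12$. Then $F$ decays like a power, so $\mathbb E\int_0^S|\tilde Y_t|^bdt<\infty$ for some $b>1$. From now on, let $k$ be arbitrary again and put $\gamma_k:=\gamma_k(b)$, so that $\gamma_k\to0$.

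*Step 2: the spread of an excursion.* Let $R_k(T)$ be the sum over all stages of the largest spread of a cloud of that stage, during the part of the stage before time $T$. Every particle present during $[u_k,S\wedge T]$ is within distance $R_k(T)$ of $\tilde Y_{u_k}$. If $R_k(T)>r$, then some stage $n$ contributes more than $r/(2n^2)$. By Lemma 9 and (5.7),
$$\mathbb P[R_k(T)>r]\le C(1+A(T))\,\gamma_k\,r^{-\sigma},$$
with $C$ independent of $k$ and $T$. At most $2k+2$ offsets, including $J$ and $K$, are used up to time $u_k$. Hence $A(T)\le C_k+C\gamma_k(1+A(T))$. Taking $k$ large and letting $T\to\infty$ shows that $A(\infty)<\infty$. Thus, for all $k$,
$$\mathbb P[R(\infty)>r]\le Cr^{-\sigma}\qquad\text{and}\qquad\mathbb P[R_k(\infty)>r]\le C\gamma_kr^{-\sigma}.\tag{5.8}$$

*Step 3: a large excursion is a single large jump.* Let $D$ be the position of the particle at time $S$. Let $J_*$ be an offset of largest absolute value among those used up to time $u_k$, and let $\nu_k$ be the mean number of these offsets. By (5.6), $\nu_k\uparrow\nu<\infty$. Each offset is independent of the event that it is used, so
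$$\mathbb P[|J_*|>r]=\nu_k\,\mathbb P[|J|>r]+O(r^{-2\sigma}).$$

Fix $\delta>0$. Outside an event of probability $C\gamma_k(\delta r)^{-\sigma}+O(r^{-2\sigma})$, we have $R_k(\infty)\le\delta r$, and the other offsets used up to $u_k$ have total length at most $\delta r$. The whole excursion then stays within distance $2\delta r$ of $\{0,J_*\}$.

If moreover $|J_*|>4\delta r$, then the number of particles near $J_*$ is odd at time $u_k$. It remains odd through each stage, because every cloud is odd and stays near the same one of the two points. So $D$ is near $J_*$. In all cases, $|D-J_*|\le6\delta r$.

Letting $r\to\infty$, then $k\to\infty$, and then $\delta\to0$, we obtain
$$\mathbb P[|D|>r]\sim\nu\,\mathbb P[|J|>r],\qquad\mathbb P[\text{the excursion leaves the }r\text{-neighborhood of }\{0,D\}]=o(r^{-\sigma}).\tag{5.9}$$

*Step 4: three clouds escape too often.* The steps of a cloud are i.i.d. They have finite mean duration, and by (5.9) their displacements are symmetric with tails asymptotic to a multiple of $r^{-\sigma}$. Scale space by $N$ and time by $N^\sigma$. Then the most recent singleton position converges in the Skorokhod topology to a symmetric $\sigma$-stable process. On a bounded interval of rescaled time, with high probability every excursion lasts $o(N^\sigma)$ and, by (5.9), stays within $o(N)$ of its two endpoints.

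Consider three independent clouds. Their limits have no common jumps and keep a positive distance on compact subsets of $[0,\zeta)$. So with high probability the clouds do not overlap on such time intervals. Modulo translations of each cloud, they form a positive recurrent chain. Hence the gaps between times at which all three are singletons are $o(N^\sigma)$.

The set $\mathcal K$ is open, and its closure is compact modulo translations. Lemma 8 therefore implies the following for all large $N$ and all $x\in N\mathcal K\cap\mathbb Z^3$. With probability at least $2M^{-\sigma}$, the clouds started from $x$ become, before any overlap, three singletons that form a point of $MN\mathcal K$.

Fix such an $N$. With positive probability, $(0,J,K)\in N\mathcal K$. The excursion cannot end before its three clouds overlap. Iterating, we get
$$\mathbb P[R(\infty)>M^nN/2]\ge c\,2^nM^{-n\sigma}\qquad(n\ge1),$$
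which contradicts (5.8). $\square$

## 6. Coexistence

### 6.1. Overlaps

In this section $\sigma\in[1,3/2]$, and $Y$ denotes a cloud started from the origin. Let $\pi_t(i)$ be the probability that the clouds started from $0$ and $i$ overlap during $[0,t]$. This probability is the same for independent clouds.

**Lemma 13** (Clouds are thin). *For each $\gamma>0$ there is a $\delta>0$ such that if $\beta(t)$, $\sigma-1$ and $1/t$ are at most $\delta$, then*
$$\sum_{|i|\le\Lambda t^{1/\sigma}}\pi_t(i)\le\bigl(\gamma+C\beta(t)\log\Lambda\bigr)t^{1/\sigma}\qquad(\Lambda\ge2).$$

**Proof.** Put $N:=t^{1/\sigma}$. Let $Y'$ be an independent copy of $Y$ and set $\Delta:=\{i-i':i\in Y_v,\ i'\in Y'_v,\ v\le t\}$. Our sum equals $\mathbb E|\Delta\cap[-\Lambda N,\Lambda N]|$.

Decompose both clouds as in (4.1). Let $R$ be the sum of the spreads of $Y^\circ$ and $Y'^\circ$. Let $n,n'$ be the numbers of intervals of length $N$ needed to cover the ranges of $\xi,\xi'$ on $[0,t]$. These three variables are independent. The second moments of $n,n'$ are bounded, since each displacement by $N/2$ takes time at least $ct$ with probability at least $1/2$. Moreover, $|\Delta|\le Cnn'(N+R)$.

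By Lemmas 9 and 10, the event $\{R>N\}$ contributes at most
$$C\,\mathbb E[R\wedge\Lambda N;R>N]\le C\beta(t)N\log\Lambda.$$
On $\{R\le N\}$, the variable $|\Delta|/N$ is bounded in $L^2$. So it suffices to show that it tends to zero in probability as $\beta(t)\to0$, $\sigma\to1$ and $t\to\infty$. By Lemma 11, $\Delta/N$ converges in law, in the Hausdorff metric, to the closed range of a Cauchy process on $[0,1]$. This set has Lebesgue measure zero, because points are polar. $\square$

**Lemma 14** (Coalescence or separation). *Let $t\le t'$ and $\rho,r\ge1$, and assume that $\beta(t)\le\eta$. For any two starting sites, the probability that the clouds have not coalesced by time $t$, but overlap at some time in $[t,t']$, is at most*
$$4\beta(t)+e^{-ct\rho^{-\sigma}}+\frac C\rho\sum_{|i|\le r}\pi_{t'}(i)+\sup_{|i|>r}\pi_{t'}(i).$$

**Proof.** By (4.3), with probability at least $1-4\beta(t)$, both clouds are singletons during at least half of $[0,t]$. Let $u$ be the first time at which they are distinct singletons and the first one jumps by more than $\rho$. The first two terms bound the probability that $u>t$ and there is no coalescence by time $t$. Given the past before $u$, the difference of the two positions at time $u$ has point masses at most $C/\rho$. Now apply the strong Markov property at $u$. $\square$

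### 6.2. The time scale of branching

In the rest of the paper, limits and $o(\cdot)$ refer to $(\varepsilon,\sigma)\to(0,1)$ with $\varepsilon>0$, unless stated otherwise.

**Lemma 15** (Choice of the time scale). *There exist an $\eta_1>0$ and times $T=T(\varepsilon,\sigma)\to\infty$ such that*
$$\beta(T)\le\eta,\qquad\mathbb P[|Y_T|>1]\ge\eta_1/4,\qquad\limsup\beta(2^{-j}T)\le1.7^{-j}\quad(j\ge0).$$

**Proof.** Put $Q(t):=\mathbb P[S>t]$. We claim that for each $\gamma>0$, if $\beta(2t)$, $\sigma-1$ and $1/t$ are small enough, then
$$Q(t)-Q(2t)\le\gamma Q(v)+\mathbb P[S>v,\ |\tilde Y_v|>3]\qquad(v\le t/2).\tag{6.1}$$
Indeed, suppose that $S>v$ and $|\tilde Y_v|=3$, and start clouds from these three particles. If two of them coalesce by time $v+t/2$, then $\tilde Y_t$ equals one of the three clouds. In that case $S\le t$, outside an event of probability $3\beta(2t)$. If no two coalesce by then, $S\in(t,2t]$ requires an overlap during $(t,2t]$.

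We bound the probability of this by Lemma 14, with times $t/2$ and $2t$, $\rho=\delta t^{1/\sigma}$ and $r=\Lambda t^{1/\sigma}$. Choose $\delta$ small and $\Lambda$ large. The last term is at most $C/\Lambda$ by Lemma 9, and the third term is small by Lemma 13. This proves (6.1).

Average (6.1) over $v\in[0,t/2]$ and use (4.2) with $n=1$. We find an $\eta_1\le\eta$ such that
$$Q(t)-Q(2t)\le\frac{m(t)}{20t}\qquad\text{if }\beta(2t),\ \sigma-1,\ 1/t\le\eta_1.\tag{6.2}$$

Put $\theta(t):=tQ(t)/m(t)$. To start an induction, consider first $\varepsilon=0$ and $\sigma=1$. Requiring $J$ and $-K$ to exceed a large multiple of $t$ shows that $Q(t)\ge ct^{-2}$. So the ratios $r_k:=Q(2^k)/Q(2^{k-1})$ are at least $1/5$ infinitely often. By (6.1) with $v=t/2$, we have $1-r_{k+1}\le\gamma_k/r_k$ for some $\gamma_k\to0$. It follows that $r_k\to1$. Thus $Q$ is slowly varying, and $\theta(t)\to1$ as $t\to\infty$ by Karamata's theorem. Fix $t_0\ge1/\eta_1$ with $\theta(t_0)>3/4$. By continuity, this inequality persists for $(\varepsilon,\sigma)$ near $(0,1)$.

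If $\theta(t)\ge3/4$ and (6.2) applies, then $m(t)+tQ(2t)\le m(2t)\le m(t)+tQ(t)$ gives
$$\theta(2t)\ge\frac{2(\theta(t)-1/20)}{1+\theta(t)}\ge\frac34\qquad\text{and}\qquad m(2t)\ge1.7\,m(t).$$
Hence there is a largest $T$ of the form $2^kt_0$ with $\beta(T)\le\eta_1$. Since $\eta_1<\beta(2T)\le2\beta(T)\le2\varepsilon(1+T)$, we have $T\to\infty$. Also, $\beta(2^{-j}T)\le\varepsilon+1.7^{-j}$ as long as $2^{-j}T\ge t_0$. Finally, for small $\varepsilon$,
$$\mathbb P[|Y_T|>1]=\varepsilon\int_0^T\mathbb P[|Y_s|=1]\,Q(T-s)\,ds\ge(1-\eta)(\eta_1/2-\varepsilon)\ge\eta_1/4.\qquad\square$$

Put $N:=\lfloor T^{1/\sigma}\rfloor$. Iterating (4.3) and Lemma 9 shows that for fixed $k$, the moments $\mathbb E[|Y_t|^2]$ with $t\le kT$ are bounded, and that the spread of $Y$ on $[0,kT]$, divided by $N$, is tight.

**Lemma 16** (Branching approximation). *Fix $k$ and $\Lambda$. Then*
$$\sum_{|i|\le\Lambda N}\pi_{kT}(i)=o(N).\tag{6.3}$$
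*Moreover, $(Y_{nT})_{n\le k}$ can be coupled to a branching random walk with offspring distributed as $Y_T$, so that the two agree with probability $1-o(1)$.*

**Proof.** Use independent clouds. By tightness, we may restrict to the event that both spreads are at most $\Lambda'N$, for a large $\Lambda'$. Divide $[0,kT]$ into $k2^j$ intervals of length $t:=2^{-j}T$. An overlap during one of them is an overlap of the clouds of two particles present at its start, which are at distance at most $(\Lambda+2\Lambda')N$. Summing over $i$ and using translation invariance, we obtain the bound
$$C_k\,2^j\sum_{|i|\le(\Lambda+2\Lambda')N}\pi_t(i).$$
Since $2^jt^{1/\sigma}/N\to1$, Lemmas 13 and 15 show that the limit superior of this bound divided by $N$ is at most $C(\gamma_j+j\,1.7^{-j})$, where $\gamma_j\to0$. Letting $j\to\infty$ proves (6.3).

For the coupling, it suffices to show that for $1\le n<k$, the clouds started from $Y_{nT}$ overlap during $[nT,(n+1)T]$ with probability $o(1)$. Consider the clouds started from $Y_{nT-t}$. They are all singletons at time $nT$, except with probability $C_k\beta(t)$. In that case, distinct particles of $Y_{nT}$ belong to clouds that have not coalesced.

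Apply Lemma 14 to each pair of these clouds, with $t'=2T$, $\rho=4^{-j}N$ and $r=\Lambda N$. The mean number of pairs is bounded. The third term is $o(1)$ by (6.3). The fourth vanishes as $\Lambda\to\infty$, and the remaining errors vanish as $j\to\infty$. $\square$

### 6.3. Comparison with oriented percolation

**Lemma 17** (Hitting dense sets). *There is a $c_1\in(0,1/3]$ with the following property. For each $a>0$ there is a $k$ such that, for $(\varepsilon,\sigma)$ close to $(0,1)$ with $\varepsilon>0$,*
$$\mathbb P[Y_{(k+1)T}\cap\Gamma\ne\varnothing]\ge c_1\qquad\text{for all }\Gamma\subset[-2N,2N]\text{ with }|\Gamma|\ge aN.$$

**Proof.** In the branching random walk of Lemma 16, keep only the offspring within distance $\Lambda_0N$ of their parent. We have $\mathbb E|Y_T|\ge1+\eta_1/2$ and $\mathbb E[|Y_T|^2]\le2$. So for a large fixed $\Lambda_0$, the pruned offspring number has mean at least $1+\eta_1/4$. By the Paley–Zygmund inequality, generation $k$ has at least $\frac12(1+\eta_1/4)^k$ particles in $[-k\Lambda_0N,k\Lambda_0N]$ with probability at least $3c_1$, where $c_1>0$ does not depend on $k$.

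Each of these particles has an offspring in $\Gamma$ with probability at least $cak^{-3}$. To see this, use (4.1). With probability at least $1/2$, we have $\lambda(T)\ge T/2$ and $Y^\circ$ spreads at most $\Lambda_0N$. Furthermore,
$$\mathbb P[\xi_s=i]\ge ck^{-3}N^{-1}\qquad\bigl(T/2\le s\le T,\ |i|\le(2+(k+1)\Lambda_0)N\bigr),$$
as one sees by requiring exactly two jumps larger than $N$, with the remaining jumps summing to at most $CN$ in absolute value.

For large $k$, at least one of the particles therefore has an offspring in $\Gamma$ with conditional probability at least $1/2$. Now apply Lemma 16. $\square$

**Proof of Theorem 3.** Take $a:=c_1/8$, the corresponding $k$, and $t:=(k+1)T$. Put $I_n:=[nN,(n+1)N)$, and call $I_n$ *good* if it contains at least $aN$ ones. Fix $\Lambda$ such that a cloud started in $I_{-1}\cup I_1$ leaves $B:=[-\Lambda N,\Lambda N]$ before time $t$ with probability at most $c_1/2$.

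Let $X'$ be the process in which all sites outside $B$ are frozen at $0$. For $\varepsilon\le1/2$, the rate (1.1) is increasing in $f_1$, so $X$ and $X'$ are attractive. We claim that, uniformly over $\Gamma\subset I_0$ with $|\Gamma|\ge aN$,
$$\mathbb P[I_{-1}\text{ and }I_1\text{ are good for }X'_t\mid X'_0=\Gamma]\to1.\tag{6.4}$$

By attractiveness, we may replace $\Gamma$ by a subset $\Gamma'$ in which each site is kept independently with probability $1/2$. By the pathwise form of duality, $(X'_t(i))_{i\in B}$ is distributed as $(|Y'^{\,i}_t\cap\Gamma'|\bmod2)_{i\in B}$. Here the $Y'^{\,i}$ are clouds that use common clocks and ignore those outside $B$. Let $Y^i$ be the ordinary cloud from $i$, and let $F_i$ be the indicator of the event that $Y^i$ stays in $B$ up to time $t$ and $|Y^i_t\cap\Gamma'|$ is odd. Then $X'_t$ stochastically dominates $(F_i)_{i\in B}$.

By Lemma 17, for $i\in I_{\pm1}$,
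$$\mathbb E[F_i]=\tfrac12\,\mathbb P[Y^i\text{ stays in }B,\ Y^i_t\cap\Gamma\ne\varnothing]\ge c_1/4=2a.$$
The coupling with independent clouds gives $|\operatorname{Cov}(F_i,F_j)|\le\pi_t(i-j)$. By (6.3), the sums of the $F_i$ over $I_{-1}$ and over $I_1$ have variance $o(N^2)$. Chebyshev's inequality now proves (6.4).

Construct $X$ and all space-time translates of $X'$ by the usual monotone coupling, with one Poisson clock with uniform marks at each site. Then $X$ dominates each translate of $X'$ started below it. The event in (6.4) depends only on the clocks in $B\times[0,t]$, and the width of $B$ is a fixed multiple of $N$.

We apply the comparison with finitely dependent oriented percolation [9, Theorems 4.2 and 4.3]. It says that if the probability in (6.4) is close enough to one, depending only on $\Lambda$, and all blocks are good initially, then $I_0$ is good at time $2nt$ with probability at least $3/4$ for all large $n$.

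Start $X$ in the alternating configuration, and apply this conclusion both to the ones and to the zeros. For all large $n$, with probability at least $1/2$, the configuration $X_{2nt}$ is not constant on $I_0$. By (1.2),
$$\mathbb P[Y^{\{0,1\}}_{2nt}\ne\varnothing]\ge\frac1{2N}.$$
Thus $Y$ does not die out, and $X$ exhibits coexistence by [14, Lemma 1(a)]. This holds for all $(\varepsilon,\sigma)$ sufficiently close to $(0,1)$ with $\varepsilon>0$. $\square$

## References

[1] Benitez, F. and Wschebor, N. (2013). Branching and annihilating random walks: exact results at low branching rate. *Phys. Rev. E* **87** 052132. arXiv:1207.6594.

[2] Bramson, M. and Durrett, R. (1988). A simple proof of the stability criterion of Gray and Griffeath. *Probab. Theory Related Fields* **80** 293–298.

[3] Cardy, J. L. and Täuber, U. C. (1998). Field theory of branching and annihilating random walks. *J. Stat. Phys.* **90** 1–56.

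[4] Chentsov, N. N. (1956). Weak convergence of stochastic processes whose trajectories have no discontinuities of the second kind. *Theory Probab. Appl.* **1** 140–144.

[5] Cox, J. T. and Durrett, R. (1995). Hybrid zones and voter model interfaces. *Bernoulli* **1** 343–370.

[6] Cox, J. T., Merle, M. and Perkins, E. A. (2010). Coexistence in a two-dimensional Lotka–Volterra model. *Electron. J. Probab.* **15** 1190–1266.

[7] Cox, J. T. and Perkins, E. A. (2007). Survival and coexistence in stochastic spatial Lotka–Volterra models. *Probab. Theory Related Fields* **139** 89–142.

[8] Danilov, G. S. (1961). On the three-body problem with short-range forces. *Soviet Phys. JETP* **13** 349–355.

[9] Durrett, R. (1995). Ten lectures on particle systems. In *Lecture Notes in Math.* **1608** 97–201. Springer, Berlin.

[10] Goncharenko, I. and Gopinathan, A. (2010). Vicious Lévy flights. arXiv:1007.2008.

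[11] He, H. (2008). Rescaled Lotka–Volterra models converge to super stable processes. arXiv:0809.4520.

[12] Neuhauser, C. and Pacala, S. W. (1999). An explicitly spatial version of the Lotka–Volterra model with interspecific competition. *Ann. Appl. Probab.* **9** 1226–1259.

[13] Skorniakov, G. V. and Ter-Martirosian, K. A. (1957). Three body problem for short range forces. I. *Soviet Phys. JETP* **4** 648–661.

[14] Sturm, A. and Swart, J. M. (2008). Voter models with heterozygosity selection. *Ann. Appl. Probab.* **18** 59–99.

[15] Swart, J. M. (2013). Noninvadability implies noncoexistence for a class of cancellative systems. *Electron. Commun. Probab.* **18**, no. 38, 1–12.

[16] Vernon, D. and Howard, M. (2001). Branching and annihilating Lévy flights. *Phys. Rev. E* **63** 041116. arXiv:cond-mat/0011475.

[17] Widder, D. V. (1941). *The Laplace Transform*. Princeton Univ. Press.
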